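\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\title{Exact Tur\'an numbers of oriented cycles and theta graphs in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k,t\ge2$ be integers. For a large class of oriented theta graphs $F$ with $t$ paths, we prove that an $F$-free Eulerian digraph of large order $n$ has at most $(n-1)\big((t-1)^{k-1}n\big)^{1/k}$ arcs, with equality exactly for loopless blow-ups of de Bruijn digraphs. In particular, every exponent $1+1/k$ is attained by a single oriented cycle, with a sharp constant and a unique extremal digraph for infinitely many $n$.
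\end{abstract}

\section{Introduction}

Two basic Tur\'an problems for bipartite graphs concern the even cycle $C_{2k}$ and the theta graph formed by $t$ internally disjoint paths of length $k$ with common endpoints. Bondy and Simonovits \cite{BS} and Faudree and Simonovits \cite{FS} proved that their Tur\'an numbers are $O(n^{1+1/k})$. For cycles this order is known to be correct only when $k=2,3,5$. For theta graphs it is correct when $t$ is large \cite{Co}, and for odd $k$ the coefficient then has order $t^{1-1/k}$ \cite{BuT}. Exact results are rare. The best known is F\"uredi's determination \cite{Fu} of the Tur\'an number of $C_4$ for $n=q^2+q+1$, where $q>13$ is a prime power.

Huang, Lyu and Qiao \cite{HLQ} suggested studying the orientations of a cycle separately. Starting from one orientation of $C_4$, they forbade the family $\mathscr{F}_k$ of unions of two distinct directed walks of length $k$ with the same endpoints, and found its Tur\'an number for $k\ge4$; see \cite{HL1,HL2} for later work. These numbers are quadratic, because a digraph consisting of sources and sinks can be dense without having a directed path of length two.

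A balance condition on the degrees brings back the features of the undirected problem. Kelly, K\"uhn and Osthus \cite{KKO} showed that minimum semidegree $o(n)$ forces any given cycle with equally many forward and backward arcs. Byrne and Tait \cite{ByT} showed that the semidegree threshold for the family $\mathscr{F}_k$ has order $n^{1/k}$. However, they also showed that for the single cycle $C_{k,k}$, formed by two directed paths of length $k$, the threshold has order $n^{1/2}$ for every $k\ge 2$. Antidirected cycles only lead back to the undirected problem. As far as we know, no oriented cycle has been shown to have a threshold of order $n^{1/k}$ for any $k\notin\{2,3,5\}$ with $k\ge2$.

Our digraphs have no loops or parallel arcs, but they may have opposite arcs. The \emph{order} and the \emph{size} are the numbers of vertices and arcs. A digraph is \emph{Eulerian} if every vertex has equal indegree and outdegree; it need not be connected. Let $ex_E(n,F)$ be the maximum size of an Eulerian digraph of order $n$ with no subgraph isomorphic to $F$. Mubayi and Verstraete \cite{MV} proved the Erd\H{o}s--S\'os bound $ex_E(n,T)\le(j-1)n$ for oriented trees $T$ with $j$ arcs, and Riordan and Scott \cite{RS} determined the extremal digraphs. We consider the next case.

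\begin{problem}\label{pro1}
Given an oriented cycle or an oriented theta graph $F$, determine $ex_E(n,F)$ and the digraphs attaining it.
\end{problem}

For every $k\ge2$ and every number of paths, we solve Problem \ref{pro1} for a large class of digraphs $F$ with exponent $1+1/k$. The solution is exact for infinitely many $n$ and asymptotic for all $n$. Section 2 states the main result, Theorem \ref{main}. Section 3 shows that a typical directed walk can be replaced by a long path of prescribed orientation. Section 4 proves Theorem \ref{main}, and Section 5 discusses what remains open.

\section{Main result}

Fix $k\ge2$. A \emph{level function} on a digraph assigns integers to the vertices so that every arc goes from some level $l$ to level $l+1$. A \emph{pattern} is an oriented path with a level function into $\{1,\ldots,k\}$, whose first vertex has level $1$ and whose last vertex has level $k$. A \emph{zigzag with $j$ strokes} is an oriented path made of $j$ directed paths of length $k-1$, traversed alternately forwards and backwards. In a pattern, each stroke of a zigzag runs between levels $1$ and $k$.

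Given disjoint patterns $P_1,\ldots,P_t$, we form the oriented theta graph $F(P_1,\ldots,P_t)$ by identifying their last vertices and adding a new vertex with an arc to each of their first vertices. For $t=2$ this is an oriented cycle.

Let $J_{a,b}$ be the $a\times b$ all-ones matrix, let $J_a=J_{a,a}$, and put
$$B_{q,k}=J_{q,1}\otimes I_{q^{k-1}}\otimes J_{1,q}.$$
This is the de Bruijn matrix. Its rows and columns are the words of length $k$ over $\{1,\ldots,q\}$, and its ones correspond to the arcs $x_1x_2\cdots x_k\to x_2\cdots x_kx_{k+1}$. Let $D(s,q,k)$ be the digraph whose adjacency matrix is $J_s\otimes B_{q,k}$ with the diagonal set to zero. Thus every word is replaced by $s$ copies, and the $sq$ loops are removed. This digraph is Eulerian, with order $n=sq^k$ and size
$$(n-1)sq=(n-1)(s^{k-1}n)^{1/k}.$$

\begin{theorem}\label{main}
Let $k,t\ge2$ and $F=F(P_1,\ldots,P_t)$, where each pattern $P_i$ contains a zigzag with $4000k^2$ strokes. If $n$ is sufficiently large in terms of $F$, then
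\begin{equation}\label{eqmain}
ex_E(n,F)\le (n-1)\big((t-1)^{k-1}n\big)^{1/k}.
\end{equation}
Moreover, equality holds if and only if $n=(t-1)q^k$ for an integer $q$, and in that case $D(t-1,q,k)$ is the only extremal digraph. Consequently,
$$ex_E(n,F)=(t-1)^{1-1/k}n^{1+1/k}+O(n).$$
\end{theorem}

Outside the zigzags the patterns are arbitrary, so the hypothesis is typically satisfied.

\begin{corollary}\label{cor}
Fix $k\ge2$. Consider the orientations $C$ of a labelled cycle of length $2L$ that have a level function onto $\{0,1,\ldots,k\}$ with exactly one vertex of level $0$. As $L\to\infty$, almost all of them satisfy
$$ex_E(n,C)=n^{1+1/k}+O(n),$$
and $ex_E(q^k,C)=q^{k+1}-q$ for all large $q$, with $D(1,q,k)$ as the only extremal digraph.
\end{corollary}

\begin{proof}
Once the vertex of level $0$ is chosen, the other levels form a walk of length $2L-2$ from $1$ to $1$ in the path graph on $\{1,\ldots,k\}$. By the strict monotonicity of the Perron root \cite[Corollary 4.4.9]{LM}, only an exponentially small proportion of such walks avoid a given finite walk as a segment. Hence almost every $C$ contains a zigzag with $8000k^2+1$ strokes between levels $1$ and $k$. Split it at the vertex of level $k$ on its middle stroke, and apply Theorem \ref{main} with $t=2$.
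\end{proof}

\section{Replacing walks by long paths}

Throughout Sections 3 and 4, $F$ is as in Theorem \ref{main}, $h$ is its order, and
$$s=t-1,\qquad R=400k^2,\qquad K=3kh,\qquad d_0=(s^{k-1}n)^{1/k}.$$
We let $D$ be an Eulerian digraph on a set $V$ of $n$ vertices, with size $m=dn\ge(n-1)d_0$. We assume that $n$ is large, so that $d$ is large and
\begin{equation}\label{eqd}
d^k\ge s^{k-1}(n-k),\qquad n\le 2d^k,\qquad m\le2d^{k+1}.
\end{equation}
Implied constants depend only on $F$.

Let $d(x)$ be the outdegree of $x$, and put $\pi(x)=d(x)/m$. Let $(X_i)_{i\in\mathbb{Z}}$ be the stationary random walk in which each $(X_i,X_{i+1})$ is a uniformly random arc. Since $D$ is Eulerian, this walk moves forwards to a uniform out-neighbour and backwards to a uniform in-neighbour. A vertex is \emph{thin} if $d(x)<\sqrt d$. We write $\tau$ for the total $\pi$-weight of the thin vertices.

A \emph{node} is a pair $(x,l)$ with $x\in V$ and $1\le l\le k$, and it has weight $\pi(x)$. The nodes of levels $1$ and $k$ are called lower and upper \emph{ends}. A \emph{stroke} of $D$ is a directed walk $x_1\cdots x_k$, regarded as passing through the nodes $(x_l,l)$. Its weight $\mu$ is the probability that it equals $X_1\cdots X_k$. It is \emph{thick} if it has no thin vertex.

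The strokes are the edges of a bipartite multigraph on the ends. A walk in this multigraph traces an oriented walk in $D$, which is a zigzag when all its vertices are distinct. We allow zigzags with no strokes.

We use three simple facts.

\medskip
\emph{Spread.} Condition the random stroke on having a given end $a$. The probability that it is thick and contains a given vertex in a position other than that of $a$ is $O(d^{-1/2})$. So is the probability that it is thick and not a path. Indeed, each step from a vertex that is not thin has at least $\sqrt d$ equally likely outcomes.

\medskip
\emph{Trimming.} Suppose a family of strokes has all its ends in $Z$ and has weight greater than $\delta\pi(Z)$. Then it has a nonempty subfamily in which every end $a$ that occurs lies on strokes of total weight at least $\delta\pi(a)$. To see this, delete the offending ends one at a time.

\medskip
\emph{Pruning.} Let $N$ be a set of nodes with no thin vertex. Repeatedly delete a node $(x,l)$ if $l<k$ and fewer than $K$ out-neighbours of $x$ remain at level $l+1$, or if $l>1$ and fewer than $K$ in-neighbours remain at level $l-1$. What is left is the \emph{core} of $N$. The strokes using a given arc in a given position have weight $1/m$. Hence deleting $(x,l)$ destroys remaining strokes of weight at most
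\begin{equation}\label{eqprune}
K/m\le K\pi(x)/\sqrt d.
\end{equation}
Inside a core, any part of a pattern can be followed greedily, as long as fewer than $K$ vertices have to be avoided.

\medskip
Our first lemma adapts Janzer's Cauchy--Schwarz argument \cite{Ja} for counting degenerate closed walks.

\begin{lemma}\label{zig}
Fix an integer $\ell\ge3k$, and let $Z$ be a set of ends. Let $\mathscr{G}$ be a family of thick strokes that are paths and have both ends in $Z$. Suppose that for every $\omega\in\mathscr{G}$, some set $S(\omega)$ of at most $2K$ vertices meets the interior of every zigzag with $2\ell-1$ strokes between the ends of $\omega$. Then $\mu(\mathscr{G})\le d^{-1/8}\pi(Z)$.
\end{lemma}

\begin{proof}
Suppose not. After trimming, the weight $\nu(a)$ of the strokes of $\mathscr{G}$ at each remaining end $a$ is at least $d^{-1/8}\pi(a)$. Consider the reversible Markov chain that leaves $a$ along $\omega\in\mathscr{G}$ with probability $\mu(\omega)/\nu(a)$. By spread, one step meets a given vertex outside its initial position with probability $O(d^{-3/8})$. Let $Q$ be the transition matrix, and put
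$$q_j(a,b)=\frac{Q^j(a,b)}{\nu(b)}=q_j(b,a),\qquad
T_j=\operatorname{tr}Q^{2j}=\sum_{a,b}\nu(a)\nu(b)q_j(a,b)^2.$$
Then $T_\ell$ is the total weight of the closed walks of $2\ell$ strokes, where each walk is weighted by the product of its transition probabilities. This weight is invariant under rotation and reversal.

Every such closed walk has a stroke $\omega'$ and a position outside $\omega'$ whose vertex lies in $S(\omega')\cup V(\omega')$. Otherwise all its vertices would be distinct, and deleting one stroke would leave a zigzag contradicting the hypothesis. In one of the two directions, this position is a noninitial position of one of the $\ell$ strokes following $\omega'$.

So, up to $4\ell$ rotations and reversals, the walk has the following form. It makes $\ell$ steps from an end $z$ to an end $b$, follows a stroke $\omega$ from $b$ to an end $a$, and returns to $z$ in $\ell-1$ steps. Moreover, $\omega$ \emph{conflicts} with the first $\ell$ steps, meaning that a noninitial vertex of $\omega$ lies in $S(\omega')\cup V(\omega')$ for one of those steps $\omega'$.

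Let $\nu(b)f(z,\omega)$ be the probability that $\ell$ steps from $z$ end at $b$ and that $\omega$ conflicts with them. Then $f(z,\omega)\le q_\ell(z,b)$. Choosing the $\ell$ steps before $\omega$ gives
$$\sum_{\omega\text{ from }b}\mu(\omega)f(z,\omega)=O(d^{-3/8})\,\nu(b)q_\ell(z,b).$$
In the following sums, $\omega$ runs over the strokes of $\mathscr{G}$ in both directions, from $b$ to $a$. By Cauchy--Schwarz,
\begin{align*}
\frac{T_\ell}{4\ell}&\le\sum_{z,\omega}\nu(z)\mu(\omega)f(z,\omega)q_{\ell-1}(a,z)\\
&\le\Big(\sum_{z,\omega}\nu(z)\mu(\omega)f(z,\omega)q_\ell(z,b)\Big)^{1/2}
\Big(\sum_{z,\omega}\nu(z)\mu(\omega)q_{\ell-1}(a,z)^2\Big)^{1/2}\\
&=O\big((d^{-3/8}T_\ell T_{\ell-1})^{1/2}\big).
\end{align*}
Thus $T_\ell=O(d^{-3/8})T_{\ell-1}$. On the other hand, $Q$ has at most $2n$ eigenvalues, they are real, and one of them is $1$. So $T_\ell\ge1$, and H\"older's inequality gives
$$T_{\ell-1}\le(2n)^{1/\ell}T_\ell^{1-1/\ell}=O(d^{1/3})T_\ell.$$
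This is a contradiction for large $d$.
\end{proof}

Let $\mathscr{P}$ be the finite set of patterns that have at most $h$ vertices and contain a zigzag with $R$ strokes. A vertex $u$ is \emph{tied} to a vertex $w\ne u$ if, for every $P\in\mathscr{P}$ and every set $S$ of at most $K$ vertices, $D$ has a copy of $P$ from $u$ to $w$ whose interior avoids $S$.

The next lemma uses a breadth-first search, as in \cite{BS}. It will be important that its bound is proportional to $\pi(Z)$.

\begin{lemma}\label{tie}
Let $Z$ be a set of ends. The thick strokes with both ends in $Z$ whose first vertex is not tied to their last vertex have total weight $O(d^{-1/16}\pi(Z))$.
\end{lemma}

\begin{proof}
By spread and Lemma \ref{zig}, we may discard strokes of weight $O(d^{-1/8}\pi(Z))$ so that the following holds. Each remaining stroke is a path, and for every odd $j$ with $6k-1\le j\le h$, its ends are joined by a zigzag with $j$ strokes whose interior avoids any $2K$ prescribed vertices.

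Fix $P\in\mathscr{P}$. Consider the remaining strokes $\omega$ for which some set $S(\omega)$ of at most $K$ vertices meets the interior of every copy of $P$ from the first vertex of $\omega$ to the last. Colour $V$ randomly with $0,1,\ldots,k$. Keep $\omega$ if its $l$-th vertex has colour $l$ for every $l$, and all vertices of $S(\omega)\setminus V(\omega)$ have colour $0$. Some colouring keeps a proportion at least $(k+1)^{-K-k}$ of the weight. It suffices to show that the kept weight is at most $d^{-1/16}\pi(Z)$. Suppose not, and trim the kept family with $\delta=d^{-1/16}$.

Take a breadth-first search tree in a component of the resulting bipartite multigraph, with layers $L_0,L_1,\ldots$. Let $j$ be the least index with $\pi(L_{j+1})\le d^{1/16}\pi(L_j)$. Since $\pi(L_0)\ge1/m\ge d^{-k-2}$, we have $j\le16(k+2)\le32k$. The strokes meeting $L_j$ have weight at least $d^{-1/16}\pi(L_j)$. Hence, for some $i\in\{j-1,j\}$, the family $\mathscr{G}$ of strokes between $L_i$ and $L_{i+1}$ satisfies
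\begin{equation}\label{eqG}
\mu(\mathscr{G})\ge\tfrac14d^{-1/8}\pi(Y),\qquad\text{where }Y=L_i\cup L_{i+1}.
\end{equation}

Given $X_l=x$, let $g_l(x)$ and $g'_l(x)$ be the probabilities that the lower and the upper end of the random stroke, respectively, lie in $Y$. Both $\sum_x\pi(x)g_l(x)$ and $\sum_x\pi(x)g'_l(x)$ are at most $\pi(Y)$. By the Markov property, the strokes of $\mathscr{G}$ through $(x,l)$ have weight at most $\pi(x)g_l(x)g'_l(x)$. So those that use a node with $g_l(x)<d^{-1/4}$ have weight at most $kd^{-1/4}\pi(Y)$.

Let $N$ be the set of nodes of the other strokes of $\mathscr{G}$. Then $\pi(N)\le kd^{1/4}\pi(Y)$. By (\ref{eqprune}), pruning $N$ destroys weight $O(d^{-1/4}\pi(Y))$. By (\ref{eqG}), the core of $N$ therefore contains a stroke $\omega\in\mathscr{G}$.

Write $P=AQB$, where $Q$ is a zigzag with an even number of strokes, at least $R-2$, whose two ends have the same level as the ends in $L_i$. Inside the core, follow $A$ from the first vertex of $\omega$, and follow $B$ backwards from its last vertex. Choose these two paths disjoint from each other and from the rest of $\omega$. They stop at distinct ends $a,a'\in L_i$.

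The path from $a$ to $a'$ in the search tree has even length at most $64k$, and its inner ends lie in earlier layers. Because of the colouring, these inner ends are distinct vertices of $D$ that occur neither in the core nor in $S(\omega)$. Since $64k(6k-1)\le R-2$, we can replace the edges of this tree path by zigzags, each with an odd number of strokes, at least $6k-1$, so that together they have as many strokes as $Q$. We choose their interiors successively to avoid $S(\omega)$ and all vertices chosen so far. This gives a copy of $P$ whose interior avoids $S(\omega)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now assume also that $D$ is $F$-free. Since $P_1,\ldots,P_t\in\mathscr{P}$,
\begin{equation}\label{eqs}
\text{a vertex $v\ne w$ has at most $s$ out-neighbours tied to $w$.}
\end{equation}
Our aim is to divide the ends into classes, which will become the letters of a de Bruijn word.

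Let $\eps>0$ be sufficiently small in terms of $F$. Up to the end of Lemma \ref{stall}, implied constants do not depend on $\eps$, and $n$ is large in terms of $\eps$. A vertex is \emph{typical} if $|d(x)-d|\le\eps d$, and $E$ is the set of the other vertices. Put
$$M=d^{k-1}/s^{k-2},\qquad\text{so that}\qquad dM\ge s(n-k).$$
A \emph{$\theta$-star} is a pair $(w,U)$, where $U$ is a set of at least $(1-\theta)M$ typical vertices tied to $w$. We regard $w$ as an upper end and the members of $U$ as lower ends.

\begin{lemma}\label{merge}
Let $\eps\le\theta\le\sqrt\eps$, and let $(w,U)$ and $(w',U')$ be $\theta$-stars. Suppose a zigzag $Q$ with at most $6R$ strokes joins $w'$ to some $u_0\in U$ and avoids the vertex $w$. Then $|U'\setminus U|=O(\theta M)$.
\end{lemma}

\begin{proof}
At least $(1-3\theta)dM\ge(1-4\theta)sn$ arcs enter $U\setminus V(Q)$ from vertices other than $w$. By (\ref{eqs}), all but $O(\theta n)$ vertices $v$ lie outside $V(Q)\cup\{w\}$ and have $s$ out-neighbours $u_1,\ldots,u_s$ in $U\setminus V(Q)$.

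Suppose such a vertex $v$ has an out-neighbour $u'$ in
$$U''=U'\setminus(U\cup V(Q)\cup\{w\}).$$
Since $P_t$ contains a zigzag with $10R$ strokes, we can write $P_t=P'QP''$ with $P',P''\in\mathscr{P}$. Embed $P'$ from $u'$ to $w'$, embed $P''$ from $u_0$ to $w$, and embed $P_j$ from $u_j$ to $w$ for $j\le s$, each time avoiding the vertices already used. This gives a copy of $F$, a contradiction.

So only $O(\theta n)$ vertices send arcs to $U''$. By (\ref{eqs}), each of them other than $w'$ sends at most $s$ arcs. Hence $|U''|=O(\theta n/d)=O(\theta M)$, and the lemma follows.
\end{proof}

A \emph{cluster} is a pair $(W,U)$ such that $|W|=K$ and $(w,U)$ is a $\sqrt\eps$-star for every $w\in W$. Fix a maximal family of clusters $(W_1,U_1),\ldots,(W_q,U_q)$ in which the sets $U_c$ are pairwise disjoint. At this point the family may be empty.

An end $a$ is \emph{$j$-close} to $U_c$ if the following holds. For every set $S$ of at most $K-jk$ vertices not containing the vertex of $a$, some zigzag with at most $j$ strokes joins $a$ to a member of $U_c$ and avoids $S$. We only use $j\le2R$, and then $K-jk\ge2h$. The following properties are immediate.
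\begin{itemize}
\item[(i)] The members of $U_c$ are $0$-close to $U_c$, and a $j$-close end is $(j+1)$-close.
\item[(ii)] If more than $K$ members of $U_c$ are tied to $w$, then $(w,k)$ is $(R+1)$-close to $U_c$.
\item[(iii)] If $a$ is not $(j+1)$-close to $U_c$, then some set of at most $K$ vertices, not containing the vertex of $a$, meets every stroke that is a path and joins $a$ to an end $j$-close to $U_c$.
\end{itemize}
We say that an end has \emph{class} $c$ if it is $2R$-close to $U_c$. For $0\le i<R$, let $Z_i$ be the set of ends that are not $(R+1+i)$-close to any $U_c$, and put $z_i=\pi(Z_i)$. Thus $Z_0\supseteq Z_1\supseteq\cdots$. Let $\Gamma_i$ be the core of the set of all nodes that lie outside $Z_i$ and whose vertex is not thin.

\begin{lemma}\label{class}
The following hold whenever the indices are less than $R$.
\begin{itemize}
\item[(a)] Every end has at most one class. Ends of different classes are not joined by a zigzag with at most two strokes.
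\item[(b)] Condition the random stroke on having a given end in $Z_{i+1}$. The probability that it is thick and that its other end lies outside $Z_i$ is $O(d^{-1/2})$.
\item[(c)] The classes of the ends of $\Gamma_i$ extend to all nodes of $\Gamma_i$ so that $(x,l)$ and $(y,l+1)$ have the same class whenever $x\to y$. For each $c$, every vertex has at most $s$ out-neighbours $u$ such that $(u,1)$ lies in $\Gamma_i$ and has class $c$.
\item[(d)] The thick strokes that have no end in $Z_i$ and are not contained in $\Gamma_i$ have total weight $O((z_i+\tau)/\sqrt d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose a zigzag with zero, one or two strokes joins an end of class $c$ to an end of class $c'\ne c$. Extend it at one end to $U_c$. Extend it at the other end to $U_{c'}$, and then by $R+1$ more strokes to some $w'\in W_{c'}$. The resulting zigzag has at most $5R+3$ strokes and avoids some $w\in W_c$. Lemma \ref{merge} gives $|U_{c'}\setminus U_c|=O(\sqrt\eps M)$. For small $\eps$ this contradicts the disjointness of $U_c$ and $U_{c'}$.

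(b) Consider the strokes that are paths and join the given end $a$ to an end outside $Z_i$. If there are any, fix one of them, $\omega$, and let $c$ be the class of its other end. By (a), those that meet $\omega$ only in the vertex of $a$ also lead to class $c$, and hence to ends that are $(R+1+i)$-close to $U_c$. By (iii), all the strokes considered meet a set of at most $K+k$ vertices not containing the vertex of $a$. Now use spread.

(c) By (a), a stroke in $\Gamma_i$ that is a path has the same class at both ends. Suppose two such strokes pass through a node $(x,l)$. Choose a path in $\Gamma_i$ descending from $(x,l)$ to level $1$ that otherwise avoids both strokes. Joining it to their upper parts shows that they have the same class. Every node and every arc of $\Gamma_i$ lies on such a stroke, so the first assertion follows.

Suppose $v$ has $t$ out-neighbours $u_1,\ldots,u_t$ as in the second assertion. Choose $w\in W_c$ different from all these vertices. We embed $P_j$ from $u_j$ to $w$ as follows, always avoiding the vertices already chosen. Follow $P_j$ greedily in $\Gamma_i$ up to the first vertex of level $1$ in its zigzag with $10R$ strokes. We are then at an end of class $c$, so we can continue by at most $2R$ strokes to a member of $U_c$. This member is tied to $w$, and the rest of $P_j$ belongs to $\mathscr{P}$, so the embedding can be completed. We obtain a copy of $F$, a contradiction.

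(d) Let $\sigma\le z_i+k\tau$ be the weight of the strokes that have a thin vertex or an end in $Z_i$. Let $\sigma'$ be the further weight destroyed by pruning. Every stroke through a pruned node is counted in $\sigma+\sigma'$, so the pruned nodes have total weight at most $k(\sigma+\sigma')$. By (\ref{eqprune}), $\sigma'\le Kk(\sigma+\sigma')/\sqrt d$.
\end{proof}

\begin{lemma}\label{list}
Let $0\le i\le R-3$. There are sets $\Lambda(v,w)\subseteq V$ of size at most $s$ such that
$$\PP\big(X_1\notin\Lambda(X_0,X_k)\big)=O(d^{-1/16}z_i+\tau).$$
\end{lemma}

\begin{proof}
At a cost of $k\tau$ we may assume that $X_1\cdots X_k$ is thick. We define $\Lambda(v,w)$ and bound the probability of failure in two cases.

\emph{Case 1.} $(w,k)\in Z_{i+1}$. Let $\Lambda(w,w)=\emptyset$. For $v\ne w$, let $\Lambda(v,w)$ be the set of out-neighbours of $v$ tied to $w$, which has size at most $s$ by (\ref{eqs}). Running the walk backwards from $X_k$, we see that the event $X_0=X_k$ contributes at most $z_i/\sqrt d$. By Lemma \ref{class}(b), the event $(X_1,1)\notin Z_i$ contributes $O(z_i/\sqrt d)$. By Lemma \ref{tie}, all other failures contribute $O(d^{-1/16}z_i)$.

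\emph{Case 2.} $(w,k)\notin Z_{i+1}$. Let $\Lambda(v,w)$ be the set of out-neighbours $u$ of $v$ such that $(u,1)$ lies in $\Gamma_{i+2}$ and has the class of $(w,k)$. By Lemma \ref{class}(c), this set has size at most $s$, and there is no failure when the stroke lies in $\Gamma_{i+2}$. By Lemma \ref{class}(b), the event $(X_1,1)\in Z_{i+2}$ contributes $O(z_i/\sqrt d)$. Lemma \ref{class}(d) bounds the remaining failures.
\end{proof}

We next bound the weight of the ends that are far from all clusters by the weight of $E$. This is the step that leads to an exact result.

\begin{lemma}\label{stall}
There is an index $i\le128k$ such that
$$d^{-1/32}z_i\le z_{i+2}\le\pi(E)/\eps.$$
\end{lemma}

\begin{proof}
We have $z_0\le2$, and a positive $z_i$ is at least $1/m$. If the first inequality fails for all even $i<64(k+2)$, then $z_{64(k+2)}<2d^{-k-2}<1/m$, so this number is zero. Hence the first inequality holds for some $i\le64(k+2)\le128k$. Fix such an $i$, and suppose that $\pi(E)<\eps z_{i+2}$. Note that $\tau\le\pi(E)$.

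Let $Y=\{w:(w,k)\in Z_{i+1}\}$ and $y=\pi(Y)$. By Lemma \ref{class}(b), the lower ends in $Z_{i+2}$ have weight at most $y+k\tau+O(z_{i+2}/\sqrt d)$. The upper ends in $Z_{i+2}$ have weight at most $y$. Hence $y\ge z_{i+2}/3$.

With $\Lambda$ as in Lemma \ref{list}, let $\mathcal{A}$ be the event that
\begin{itemize}
\item $X_1,\ldots,X_k$ are typical, $(X_1,1)\in Z_i$, and $X_1$ is tied to $X_k$;
\item $X_l\in\Lambda(X_{l-1},X_{l+k-1})$ for $2\le l\le k-1$.
\end{itemize}
By stationarity and Lemmas \ref{tie}, \ref{class}(b) and \ref{list},
$$\PP(X_k\in Y\text{ and $\mathcal{A}$ fails})=O\big(\pi(E)+d^{-1/16}z_i\big)=O(\eps y).$$
So there is a set $Y'\subseteq Y$ with $\pi(Y')\ge y/2$ such that $\PP(\mathcal{A}\mid X_k=w)=1-O(\eps)$ for all $w\in Y'$. Let $U(w)$ be the set of typical vertices tied to $w$.

\medskip
{\bf Claim 1.} \emph{For $w\in Y'$ we have $|U(w)|\ge(1-O(\eps))M$.}
\medskip

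Given $X_k=w$, the past and the future of the walk are independent. Fix values of $X_{k+1},\ldots,X_{2k-2}$ for which $\mathcal{A}$ has conditional probability $1-O(\eps)$. A stroke of typical vertices has conditional probability at most $((1-\eps)d)^{1-k}$. So at least $(1-O(\eps))d^{k-1}$ strokes ending at $w$ satisfy $\mathcal{A}$. Their first vertices lie in $U(w)$. By the second condition in $\mathcal{A}$, at most $s^{k-2}$ of them have any given first vertex. This proves Claim 1.

\medskip
{\bf Claim 2.} \emph{There is a cluster $(W,U)$ with $W\subseteq Y'$.}
\medskip

The event $\mathcal{A}\cap\{X_k\in Y'\}$ has probability at least $y/4$, and it implies $(X_1,1)\in Z_i$. So, for some vertex $u_0$, its probability given $X_1=u_0$ is at least $y/(4z_i)\ge d^{-1/32}/12$. By spread, each value of $X_k$ contributes $O(d^{-1/2})$ to this probability. Hence there are distinct $w_1,\ldots,w_K\in Y'$ with $u_0\in U(w_j)$ for all $j$.

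For each $j\ge2$, a zigzag with $R+1$ strokes joins $w_1$ to $u_0$ and avoids $w_j$. By Claim 1 and Lemma \ref{merge}, $|U(w_1)\setminus U(w_j)|=O(\eps M)$. Thus $U=\bigcap_jU(w_j)$ has size at least $(1-O(\eps))M\ge(1-\sqrt\eps)M$. This proves Claim 2.

\medskip
By maximality, $U$ meets some $U_c$. A zigzag with $R+1$ strokes joins $w_1$ to a member of $U\cap U_c$, and it avoids some member of $W_c$. By Lemma \ref{merge}, $|U\setminus U_c|=O(\sqrt\eps M)$. So more than $K$ members of $U_c$ are tied to $w_1$. By (ii), $(w_1,k)\notin Z_0$, which contradicts $w_1\in Y$.
\end{proof}

From now on $\eps$ is fixed, and implied constants may depend on it.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
We first check that $D(s,q,k)$ is $F$-free. In a copy of $F$, assign to each vertex of level $l\ge1$ the letter in position $k+1-l$ of its word. This letter is constant along each $P_j$, and the $P_j$ have a common last vertex. So the words of their first vertices have the same last letter. These $t$ vertices have a common in-neighbour, so their words are equal. But a word has only $s=t-1$ copies, a contradiction. Taking $q=\lfloor(n/s)^{1/k}\rfloor$ and adding isolated vertices gives $ex_E(n,F)\ge s^{1-1/k}n^{1+1/k}-O(n)$.

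It remains to prove that an $F$-free Eulerian digraph $D$ with $m\ge(n-1)d_0$ is isomorphic to $D(s,q,k)$, where $q$ is again the number of clusters fixed above. Let $i$ be given by Lemma \ref{stall}.

\medskip
{\bf Claim 3.} \emph{All degrees are $\Theta(d)$, and $Z_{i+3}=\emptyset$.}
\medskip

Let $H$ denote entropy, with natural logarithms. Put $\varphi(x)=x\log x-x+1\ge0$ and
$$\kappa=\log n-H(X_0)=\frac1n\sum_{x\in V}\varphi\Big(\frac{d(x)}d\Big).$$
Then $H(X_1\mid X_0)=\log d+\kappa$. Put $\beta=\pi(E)+|E|/n$. Since $\varphi(x)/(1+x)$ is bounded away from zero for $|x-1|>\eps$, we have $\beta=O(\kappa)$. Also $\tau\le|E|\sqrt d/m\le\beta/\sqrt d$.

By Lemmas \ref{list} and \ref{stall}, the probability $p$ that $X_1\notin\Lambda(X_0,X_k)$ is $O(d^{-1/32}\beta)$. Either $\beta=p=0$ or $\beta\ge1/n$, and $\log n=O(\log d)$. Conditioning on whether $X_1\in\Lambda(X_0,X_k)$ therefore gives
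$$H(X_1\mid X_0,X_k)\le\log s+p\log n-p\log p-(1-p)\log(1-p)\le\log s+o(1)\kappa.$$
For $1\le l<k$, the Markov property and stationarity give
$$H(X_l\mid X_{l-1},X_k)=H(X_l\mid X_{l-1},X_k,X_{l+k-1})\le H(X_1\mid X_0,X_k).$$
It follows that
\begin{align*}
k(\log d+\kappa)=H(X_1,\ldots,X_k\mid X_0)&\le H(X_k)+\sum_{l=1}^{k-1}H(X_l\mid X_{l-1},X_k)\\
&\le\log n-\kappa+(k-1)\log s+o(1)\kappa.
\end{align*}
Thus $(k+1-o(1))\kappa\le k\log(d_0/d)\le k/(n-1)$, that is,
$$\sum_{x\in V}\varphi\Big(\frac{d(x)}d\Big)\le\frac{k}{k+1}+o(1).$$
Now $\varphi(x)\to1$ as $x\to0$, and $\varphi(x)\to\infty$ as $x\to\infty$. So all degrees are $\Theta(d)$, no vertex is thin, and $|E|=O(1)$. Lemma \ref{stall} then gives $|Z_{i+2}|=O(1)$. By spread, a random stroke from a given end leads outside $Z_{i+2}$ with probability $1-o(1)$. By Lemma \ref{class}(b), this end is not in $Z_{i+3}$. This proves Claim 3.

\medskip
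By Claim 3, $\Gamma_{i+3}$ contains all nodes. Let $c_l(x)$ be the class of $(x,l)$ given by Lemma \ref{class}(c), and define the word
$$f(x)=c_k(x)c_{k-1}(x)\cdots c_1(x).$$
If $x\to y$, then $f(y)$ is obtained from $f(x)$ by deleting the first letter and appending $c_1(y)$. Let $e(v,c)$ be the number of out-neighbours $u$ of $v$ with $c_1(u)=c$. By Lemma \ref{class}(c), $e(v,c)\le s$. Put
$$\Delta=\sum_{v,c}\big(s-e(v,c)\big)=sqn-m,\qquad j=n-sq^k.$$

\medskip
{\bf Claim 4.} \emph{We have $j=O(1)$ and $\Delta\le sq\,(1-j/k+o(1))$.}
\medskip

Since $H(X_0,\ldots,X_k)=\log(nd^k)+(k-1)\kappa$, the digraph $D$ has at least $nd^k$ directed walks of length $k$. In such a walk from $v$ to $w$, the words of all vertices are determined by $f(v)$ and $f(w)$. So there are at most $s^{k-2}e(v,c_k(w))$ walks from $v$ to $w$. Summing over $v$ and $w$ and using (\ref{eqd}), we obtain $d\le d_0$ and
\begin{equation}\label{eqdef}
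\sum_{v,w}\big(s-e(v,c_k(w))\big)\le sn^2-nd^k/s^{k-2}\le skn.
\end{equation}
Since $c_k(X_k)=c_1(X_1)$, the vertices $w$ with $c_k(w)=c$ have weight at least $\pi(U_c)$. By Claim 3, their number is $\Omega(M)=\Omega(n/d)$. So (\ref{eqdef}) gives $\Delta=O(d)$.

As $\Delta=n(sq-d)$, we get $sq=d_0(1+O(1/n))$. Raising this to the $k$-th power gives $j=O(1)$. Consequently
$$d_0=sq\Big(1+\frac{j}{kn}+O(n^{-2})\Big),$$
and Claim 4 follows from $\Delta\le sqn-(n-1)d_0$.

\medskip
Let $n_\alpha$ be the number of vertices with word $\alpha$, and put $G=\sum_\alpha\max\{s-n_\alpha,0\}$. Some vertex starts at least $d^k$ directed walks of length $k$. At most $s^{k-1}\min\{s,n_\alpha\}$ of them end at a vertex with word $\alpha$. Hence
$$s^{k-1}(sq^k-G)\ge d^k\ge s^{k-1}(n-k),$$
so $G=O(1)$. We also have
\begin{equation}\label{eqGj}
G+j=\sum_\alpha\max\{n_\alpha-s,0\}\ge0.
\end{equation}
In particular, $n_\alpha=s$ for all but $O(1)$ words $\alpha$.

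We now bound $\Delta$ from below. A pair $(v,c)$ determines the word $\alpha$ obtained from $f(v)$ by deleting the first letter and appending $c$, and $e(v,c)\le n_\alpha$. Each word arises from at least $sq-G$ pairs. So the words with $n_\alpha<s$ contribute at least $G(sq-G)$ to $\Delta$.

Next let $\alpha=cc\cdots c$ be a constant word with $n_\alpha=s$. Since $D$ has no loops, each of the $s$ vertices $v$ with word $\alpha$ has $e(v,c)\le s-1$. There are $q-O(1)$ such words. Therefore
$$\Delta\ge sq\,(G+1-o(1)).$$
Comparing this with Claim 4 gives $kG+j\le o(1)$, and hence $kG+j\le0$. Since $k\ge2$ and $G\ge 0$, inequality (\ref{eqGj}) forces $G=j=0$.

Thus $n=sq^k$, and every word belongs to exactly $s$ vertices. So $D$ is isomorphic to a spanning subgraph of $D(s,q,k)$. The latter has size $(n-1)d_0\le m$, so the two digraphs are isomorphic. \hfill$\Box$

\section{Further discussion}

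Some condition on the patterns is needed in Theorem \ref{main}. If $P_1$ and $P_2$ are directed paths, then $F(P_1,P_2)=C_{k,k}$. For $k\ge3$ its exponent is larger than $1+1/k$, in line with the result of Byrne and Tait \cite{ByT}.

To see this, take copies $V_0,\ldots,V_{k-2}$ of $\{1,\ldots,q\}^2$. For $l<k-2$, join $(a,b)\in V_l$ to every $(a',b)\in V_{l+1}$. Join $(a,b)\in V_{k-2}$ to every $(b,c)\in V_0$. All indegrees and outdegrees equal $q$. A directed path of length $k$ has exactly one interior vertex in $V_0$, and this vertex is determined by the endpoints of the path. Hence $ex_E(n,C_{k,k})=\Omega(n^{3/2})$.

We have not optimized the number $4000k^2$. The shortest cycles covered by Theorem \ref{main} have length of order $k^3$, and it would be interesting to know the shortest oriented cycle with exponent $1+1/k$. For $k\ge3$ we also do not know whether the zigzag can be replaced by the weaker condition that each pattern travels between levels $1$ and $k$ sufficiently often.

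When $n/(t-1)$ is not a $k$-th power, Theorem \ref{main} determines $ex_E(n,F)$ only up to $O(n)$. Finally, the theorem does not cover antidirected cycles, for which Problem \ref{pro1} is equivalent, up to constant factors, to the undirected even cycle problem.

\end{document}
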